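\documentclass[a4paper, 12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,eucal}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\sgn}{sgn}

\title{Gelfand-Tsetlin limits in types B and C\\ as centralizers of cubic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum shift of argument subalgebras of $U(\g)$ depend on a regular Cartan element and degenerate when this element becomes singular. For $\g=\mathfrak{sp}_{2n}$ and $\g=\mathfrak{o}_{2n+1}$, Rybnikov and Zavalin identified the degeneration of Gelfand-Tsetlin type with an algebra built from Bethe subalgebras of the twisted Yangians $Y^\mp(2)$. We give an elementary proof of their theorem by showing that both algebras are the centralizer of the Cartan subalgebra and $n$ cubic elements. The proof needs neither the general theory of limit subalgebras nor explicit formulas for the quantization. We also shorten the proof of their second theorem, on the deformation of eigenbases.
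\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Commutative subalgebras of $U(\g)$ and their limits.}

Let $\g$ be a complex semisimple Lie algebra with a Cartan subalgebra $\h$. Mishchenko and Fomenko \cite{MF} attached to each regular $\mu\in\h$ a Poisson-commutative subalgebra $A_\mu\subset S(\g)$, obtained by differentiating the invariants along $\mu$. Vinberg \cite{V} asked for a commutative subalgebra $\A_\mu\subset U(\g)$ with $\gr\A_\mu=A_\mu$, and Rybnikov \cite{R} constructed one for every $\g$. Further commutative subalgebras appear as limits of $\A_\mu$. For $\mathfrak{gl}_n$, letting the entries of $\mu$ have different orders of magnitude produces the Gelfand-Tsetlin subalgebra \cite{V,R}.

\subsection{The symplectic and odd orthogonal cases.}

Let $\g=\g_n$ be $\mathfrak{sp}_{2n}$ or $\mathfrak{o}_{2n+1}$, with its standard generators $F_{ij}$ and its standard chain of subalgebras $\g_1\subset\ldots\subset\g_n$. The twisted Yangian $Y^\mp(2)$ has a commutative Bethe subalgebra $\B^\mp$ and maps to each centralizer $U(\g_k)^{\g_{k-1}}$. Throughout, the minus sign refers to type C and the plus sign to type B. The images of $\B^\mp$ and the centers of the algebras $U(\g_k)$ generate a commutative subalgebra $\A^\mp\subset U(\g)$. Put
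$$\mu(\ep)=\sum_{k=1}^n\ep^{n-k}F_{kk},\qquad 0<|\ep|<1.$$
Our main purpose is a new proof of the following theorem. Its first sentence is Theorem~A of Rybnikov and Zavalin \cite{RZ}, and its second sentence comes out of the proof.

\medskip
\noindent\textbf{Theorem A.} \textit{We have $\lim\limits_{\ep\to0}\A_{\mu(\ep)}=\A^\mp$. This algebra is the centralizer in $U(\g)$ of $\h$ and the cubic elements $P_{1,3},\ldots,P_{n,3}$ defined in \eqref{eq:P}.}
\medskip

The proof has two steps. First we compute the Poisson centralizer of $\h$ and the symbols of the $P_{k,3}$, which shows that $\A^\mp$ is the centralizer in question. Then we check that the $P_{k,3}$ belong to the limit. The limit is commutative, so it lies in $\A^\mp$, and equality follows by counting dimensions. Thus the limit has to be computed only in degree three. In that degree the Chevalley involution leaves no freedom in the quantization.

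\subsection{Relation to earlier work.}

The proof in \cite{RZ} starts from the inductive description of all limits of $\A_\mu$ by Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW}, which is a quantum version of Shuvalov's theorem \cite{Sh}. It also uses Kostant's description of $U(\g)$ as a module over its center \cite{K} and Knop's theorem on centers of centralizer algebras \cite{Kn}. In type C, Molev and Yakimova \cite{MY} found the limit by another route, starting from explicit generators of the Feigin-Frenkel center. We use none of these results. Our inputs for Theorem~A are the constructions of its two sides (Facts~\ref{f:B}, \ref{f:phi} and~\ref{f:R}) and the degrees of the generators of $A_\mu$ (Fact~\ref{f:MF}).

The closest precedent for our method is Rybnikov's proof \cite{R2} that for \emph{generic} $\mu$ the algebra $A_\mu$ is the Poisson centralizer of its quadratic part. From it we take the idea of bounding a centralizer by a non-resonance argument. That statement fails in the limit considered here (Remark~\ref{r:quadratic}). What we add is that cubic elements restore it, and that their lifts are fixed by parity.

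Other ingredients also have a history. Proving maximality by restriction to an affine space $e+\mathfrak b_-$ goes back to Tarasov \cite{T}; see also \cite{K2,KW}. Our Lemma~\ref{l:slice} is a global form of the computation of differentials at $e$ in \cite{RZ}. Degenerating determinants to principal minors is the usual way to obtain the classical Gelfand-Tsetlin limit (cf.\ \cite{V}), and passing to limits through the symmetrization map is due to Tarasov \cite{T2}. Commutative algebras generated by the elements \eqref{eq:P} appear already in the work of Skrypnyk \cite{Sk}. Type D is treated in \cite{RZ2} and is not considered here.

\subsection{Deformation of the eigenbasis.}

Restricting a finite-dimensional irreducible $\g$-module $V_\lambda$ along the chain of subalgebras gives
\begin{equation}\label{eq:V}
V_\lambda=\bigoplus M_1\otimes\ldots\otimes M_n .
\end{equation}
The sum is over the chains of highest weights that occur, and $M_k$ is the multiplicity space for $\g_k\downarrow\g_{k-1}$. As a $Y^\mp(2)$-module, $M_k$ is a sum of one or two tensor products of evaluation modules $L(\alpha_{kj},\beta_{kj})$ and a one-dimensional module. Products of $\mathfrak{sl}_2$-weight vectors in these factors form the \emph{weight basis} of $V_\lambda$. Varying the $\alpha_{kj}$ with the differences $\alpha_{kj}-\beta_{kj}$ fixed deforms the action of $Y^\mp(2)^{\otimes n}$ on \eqref{eq:V}. For completeness we also prove Theorem~B of \cite{RZ}.

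\medskip
\noindent\textbf{Theorem B.} \textit{The parameters $\alpha_{kj}$ can be moved along a path $\alpha(t)$, $t\in[0,\infty)$, starting at their values in $V_\lambda$, so that $(\B^\mp)^{\otimes n}$ has simple spectrum on \eqref{eq:V} for every $t>0$, and its eigenlines tend to the lines of the weight basis as $t\to\infty$.}
\medskip

Here we keep the strategy of \cite{RZ}, but replace the analysis of individual generators by one first-order expansion.

\subsection{Plan of the paper.}

Sections~\ref{s:Y} and~\ref{s:A} fix the notation and state the facts we quote. Theorem~A is proved in Section~\ref{s:proofA}. Theorem~B is proved, independently of it, in Section~\ref{s:proofB}.

\section{Classical Lie algebras and twisted Yangians.}\label{s:Y}

\subsection{The Lie algebras $\g_k$.}

In type C let $I_k=\{-k,\ldots,-1,1,\ldots,k\}$ and $\theta_{ij}=\sgn(i)\sgn(j)$. In type B let $I_k=\{-k,\ldots,0,\ldots,k\}$ and $\theta_{ij}=1$. The algebra $\g_k$ is spanned by $F_{ij}=E_{ij}-\theta_{ij}E_{-j,-i}$ with $i,j\in I_k$, and $\g_0=0$. We have
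\begin{equation}\label{eq:sym}
F_{ij}=-\theta_{ij}F_{-j,-i},\qquad \theta_{i_1i_2}\theta_{i_2i_3}\cdots\theta_{i_ri_1}=1 .
\end{equation}
Put $h_i=F_{ii}$. Then $h_{-i}=-h_i$, $h_0=0$, and $h_1,\ldots,h_n$ is a basis of $\h$.

We write $F^{(k)}$ for the matrix $(F_{ij})_{i,j\in I_k}$ with entries in $S(\g)$, and $\F^{(k)}$ for the same matrix with entries in $U(\g)$. The values of $F=F^{(n)}$ on $\g^*$ run over the matrices from $\g$, so we view elements of $S(\g)$ as polynomials in the entries of such a matrix. We identify $\g^*$ with $\g$ by the form $\frac12\tr XY$; then $F(\mu)=\mu$ for $\mu\in\h$. Finally, $U_d$ denotes the $d$-th term of the PBW filtration of $U(\g)$.

\subsection{The subalgebras $\B^\mp$ and $\A^\mp$.}

Let $T(u)$ be the generating matrix of the Yangian $Y(2)$, with indices $\pm1$, and put $(X^t)_{ab}=\theta_{ab}X_{-b,-a}$. The twisted Yangian $Y^\mp(2)$ is generated by the coefficients of the entries $s_{ab}(u)$ of $S(u)=T(u)T^t(-u)$, see \cite{MNO}.

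\begin{fact}[\cite{NO}]\label{f:B}
The center of $Y^\mp(2)$ and the coefficients of $s_{11}(u)-s_{-1,-1}(u)$ generate a commutative subalgebra $\B^\mp$.
\end{fact}

This is the Bethe subalgebra of \cite{RZ}. By the symmetry relation for $S(u)$, one may equally use the odd coefficients of $s_{11}(u)$ as generators.

\begin{fact}[{\cite[Propositions 4.14 and 4.15]{MO}}]\label{f:phi}
For a certain constant $c_k$ and a certain series $\chi_k(u)=1+O(u^{-1})$ with coefficients in the center of $U(\g_k)$, the formula
$$\varphi_k(s_{ab}(u))=\chi_k(u)\sum_{r\ge0}(u+c_k)^{-r}\big[(\F^{(k)})^r\big]_{ak,\,bk},\qquad a,b=\pm1,$$
defines a homomorphism $\varphi_k:Y^\mp(2)\to U(\g_k)^{\g_{k-1}}$.
\end{fact}

By definition, $\A^\mp$ is generated by $\varphi_k(\B^\mp)$ and the center of $U(\g_k)$ for $k=1,\ldots,n$. It is commutative, since the generators with a given $k$ commute with each other and with $U(\g_{k-1})$. For $r\ge1$ put
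\begin{equation}\label{eq:P}
P_{k,r}=\begin{cases}\tr(\F^{(k)})^r,& r\text{ even},\\[2pt]
\frac12\Big(\big[(\F^{(k)})^r\big]_{kk}-\big[(\F^{(k)})^r\big]_{-k,-k}\Big),& r\text{ odd}.\end{cases}
\end{equation}
\emph{All these elements lie in $\A^\mp$.} For even $r$ they are central in $U(\g_k)$. For odd $r$, divide $\varphi_k(s_{11}(u)-s_{-1,-1}(u))$ by $\chi_k(u)$ and expand in powers of $(u+c_k)^{-1}$. In particular $h_k=P_{k,1}\in\A^\mp$.

Odd powers of a matrix from $\g_k$ stay in $\g_k$. So the symbol of $P_{k,r}$ is
$$p_{k,r}=\tr(F^{(k)})^r\quad(r\text{ even}),\qquad p_{k,r}=\big[(F^{(k)})^r\big]_{kk}\quad(r\text{ odd}).$$

\subsection{Multiplicity spaces.}\label{ss:mult}

This subsection is needed only for Theorem~B. Let $L(\alpha,\beta)$ be the irreducible $\mathfrak{gl}_2$-module of highest weight $(\alpha,\beta)$, and let $W(\delta)$ be a one-dimensional space. The twisted Yangian acts on
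\begin{equation}\label{eq:L}
L(\alpha_1,\beta_1)\otimes\ldots\otimes L(\alpha_k,\beta_k)\otimes W(\delta)
\end{equation}
by
\begin{equation}\label{eq:action}
S(u)=T(u)K(u)T^t(-u),\qquad T(u)=\Big(1+\frac{E^{(1)}}u\Big)\cdots\Big(1+\frac{E^{(k)}}u\Big).
\end{equation}
Here $E^{(j)}=(E^{(j)}_{ab})$ is the matrix of generators of $\mathfrak{gl}_2$ acting in the $j$-th factor. The matrix $K(u)$ is diagonal, with $K_{11}=\frac{u+\delta}{u+1/2}$ and $K_{-1,-1}=\frac{u-\delta+1}{u+1/2}$. In type C we always take $\delta=\frac12$, so that $K=1$.

\begin{fact}[{\cite[Theorems 3.14 and 3.15]{M}}]\label{f:M}
In type C, a nonzero multiplicity space for $\g_k\downarrow\g_{k-1}$ is a module \eqref{eq:L}. In type B it is such a module or a sum of two. In the latter case the summands have the same parameters, except that either $\delta$ takes the values $0$ and $1$, or $\alpha_1$ takes the values $0$ and $-1$.
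\end{fact}

We shall also use that the coefficients of the Sklyanin determinant
\begin{equation}\label{eq:sdet}
\sdet S(u)=\tr\Big(\Pi\,S_1(u)\Big(1+\frac{Q}{2u-1}\Big)S_2(u-1)\Big)
\end{equation}
are central \cite{MNO}, and hence lie in $\B^\mp$. Here $\Pi$ is the projector of $\C^2\otimes\C^2$ onto $\Lambda^2\C^2$, and $Q=\sum E_{ab}^t\otimes E_{ba}$.

\section{Shift of argument subalgebras.}\label{s:A}

\subsection{The classical subalgebras.}

Let $\mu\in\h$ be regular. The graded algebra $A_\mu$ is generated by the derivatives of all orders along $\mu$ of the elements of $S(\g)^\g$. By Taylor's formula it contains $\Phi(F+c\mu)$ for every invariant $\Phi$ and every $c\in\C$.

\begin{fact}[\cite{MF}]\label{f:MF}
The algebra $A_\mu$ is freely generated by the elements $\partial_\mu^j\tr F^{2m}$ with $1\le m\le n$ and $0\le j<2m$.
\end{fact}

Thus for each $m$ there is one generator of each of the degrees $1,\ldots,2m$. The $n$ linear generators are multiples of $\tr(\mu^{2m-1}F)$, so they span $\h$.

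\subsection{Quantization and limits.}

\begin{fact}[{\cite[Section 4]{R}}]\label{f:R}
The algebra $\A_\mu$ is generated by the values at $\mu$ of certain homogeneous $\g$-equivariant polynomial maps $\g\to U(\g)$. For regular $\mu\in\h$ it is commutative and $\gr\A_\mu=A_\mu$.
\end{fact}

In particular $\h\subset\A_\mu$, and $\dim(\A_\mu\cap U_d)$ does not depend on the regular element $\mu$. As in \cite{R}, the algebra $\lim_{\ep\to0}\A_{\mu(\ep)}$ is the union over $d$ of the limits of $\A_{\mu(\ep)}\cap U_d$ in the Grassmannian of $U_d$. The existence of these limits will come out of the proof.

Let $\omega$ be the Chevalley involution, $\omega(F_{ij})=-F_{ji}=\theta_{ij}F_{-i,-j}$. It acts on $\h$ by $-1$, and it is inner because the Dynkin diagrams of types B and C have no symmetries. If $a$ is one of the maps in Fact~\ref{f:R}, then $\omega(a(\mu))=a(-\mu)=\pm a(\mu)$. Hence
\begin{equation}\label{eq:stable}
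\omega(\A_\mu)=\A_\mu .
\end{equation}

\section{Proof of Theorem A.}\label{s:proofA}

\subsection{Restriction to Hessenberg matrices.}

Let $A\subset S(\g)$ be generated by the $n(n+1)$ polynomials $p_{k,r}$ with $1\le k\le n$ and $1\le r\le2k$. List the matrix indices in increasing order. Fix $e\in\g$ whose nonzero entries are exactly those just above the diagonal (a sum of simple root vectors). Let $\Sigma=e+\mathfrak b_-$, where $\mathfrak b_-$ consists of the lower triangular matrices in $\g$.

\begin{lemma}\label{l:slice}
The above generators of $A$ are algebraically independent, and the restriction map $A\to\C[\Sigma]$ is an isomorphism.
\end{lemma}

\begin{proof}
For $1\le r\le 2k$ let $x_{k,r}$ be the entry in row $k$ lying $r-1$ places to the left of the diagonal. By \eqref{eq:sym} these functions are coordinates on $\Sigma$. Assign height $r$ to $x_{k,r}$ and height $0$ to constants. Then for every $r\geq 0$, an entry lying $r-1$ places to the left of the diagonal has height $r$ or vanishes.

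The polynomial $p_{k,r}$ is a sum of products $F_{i_1i_2}F_{i_2i_3}\cdots F_{i_ri_1}$ over closed paths in $I_k$. All closed paths occur if $r$ is even, and those with $i_1=k$ occur if $r$ is odd. A product that is nonzero on $\Sigma$ has total height $r$. So either it involves only coordinates of height less than $r$, or it has a single nonconstant factor.

In the second case the path, up to a cyclic shift, climbs through an interval of $r$ consecutive indices and jumps back. The top and bottom intervals of $I_k$ give nonzero multiples of $x_{k,r}$, and the others give multiples of $x_{l,r}$ with $l<k$. For odd $r$ only the top interval occurs, and it occurs once. For even $r$ the top and bottom intervals give equal products by \eqref{eq:sym}, so they do not cancel. Therefore
$$p_{k,r}|_\Sigma=c_{k,r}\,x_{k,r}+(\text{a polynomial in the } x_{l,s}\text{ with } s<r,\text{ or with } s=r,\ l<k),\qquad c_{k,r}\ne0 .$$
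This is a triangular change of coordinates on $\Sigma$.
\end{proof}

\subsection{The Poisson centralizer of the cubic elements.}

Let $Z\subset S(\g)$ be the Poisson centralizer of $\h$ and $p_{1,3},\ldots,p_{n,3}$. All the $p_{k,r}$ lie in the Poisson-commutative algebra $\gr\A^\mp$, so $A\subset Z$.

Let $J_k$ consist of $\pm1,\ldots,\pm(k-1)$ and one more index, namely $-k$ in type C and $0$ in type B. The elements $h_k$ and the pairs of opposite root vectors $F_{kj},F_{jk}$, for $1\le k\le n$ and $j\in J_k$, form a basis of $\g$. Call the degree of a monomial in the root vectors its \emph{order}. For $f\ne0$ let $\ini f$ be the component of $f$ of lowest order.

\begin{lemma}\label{l:res}
If $0\ne f\in Z$, then $\ini f$ is a polynomial in the $n(n+1)$ elements $h_k$ and $F_{kj}F_{jk}$, where $1\le k\le n$ and $j\in J_k$.
\end{lemma}

\begin{proof}
Expanding the matrix product gives
$$p_{k,3}=h_k^3+\sum_{j\in J_k}(2h_k+h_j)F_{kj}F_{jk}+(\text{terms of order }3),$$
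and $\{h_k^3,f\}=0$. The Poisson bracket lowers the sum of the orders by at most $2$, and it lowers it by $2$ only when it pairs two opposite root vectors. So the component of the equation $\{p_{k,3},f\}=0$ of the same order as $\ini f$ reads
\begin{equation}\label{eq:res}
\sum_{j\in J_k}\nu_{kj}\Big(F_{jk}\frac{\partial}{\partial F_{jk}}-F_{kj}\frac{\partial}{\partial F_{kj}}\Big)\ini f=0,\qquad \nu_{kj}=(2h_k+h_j)[F_{kj},F_{jk}].
\end{equation}
We have $[F_{kj},F_{jk}]=h_k-h_j$ for $j\ne-k$, and $[F_{k,-k},F_{-k,k}]=4h_k$ in type C. Hence
$$\nu_{k,\pm j}=2h_k^2\mp h_kh_j-h_j^2\quad(0<j<k),\qquad \nu_{k,-k}=4h_k^2\ \ (\text{type C}),\qquad \nu_{k,0}=2h_k^2\ \ (\text{type B}).$$
For fixed $k$ these quadratic forms are linearly independent. Indeed, the coefficients of $h_kh_j$ and $h_j^2$ exclude $\nu_{k,\pm j}$ from any linear relation, and a single nonzero form remains.

The operator in \eqref{eq:res} is $S(\h)$-linear. It multiplies a monomial in the root vectors by $\sum_j m_j\nu_{kj}$, where $m_j$ is the exponent of $F_{jk}$ minus that of $F_{kj}$. So all the $m_j$ vanish for each monomial occurring in $\ini f$, and this holds for every $k$.
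\end{proof}

\begin{prop}\label{p:Z}
We have $Z=A$.
\end{prop}

\begin{proof}
Put $b=n(n+1)$. A finite-dimensional space of polynomials has the same dimension as the span of the lowest order components of its elements. By Lemma~\ref{l:res}, the elements of $Z$ of degree at most $d$ therefore form a space of dimension $O(d^b)$. So $Z$ cannot contain $b+1$ algebraically independent elements. Since $A$ contains $b$ of them, $Z$ is algebraic over $A$.

Let $f\in Z$. By Lemma~\ref{l:slice} we may subtract an element of $A$ and assume that $f|_\Sigma=0$. Suppose that $f\ne0$, and take a nontrivial relation $a_0+a_1f+\ldots+a_sf^s=0$ with $a_i\in A$. After dividing by a power of $f$ we may assume that $a_0\ne0$. But the relation gives $a_0|_\Sigma=0$, which contradicts Lemma~\ref{l:slice}.
\end{proof}

\subsection{Cubic elements of the limit subalgebra.}

\begin{lemma}\label{l:det}
For each $k$ there are homogeneous cubic elements $q(\ep)\in A_{\mu(\ep)}$ that tend to $p_{k,3}$ as $\ep\to0$.
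\end{lemma}

\begin{proof}
The limits of convergent families $a(\ep)\in A_{\mu(\ep)}$ of bounded degree form a graded subalgebra $A'\subset S(\g)$. For $t\in\C$ consider
$$\det\big(t+F+\ep^{k-n}\mu(\ep)\big)\in A_{\mu(\ep)}.$$
The matrix $\ep^{k-n}\mu(\ep)$ is diagonal, with the entry $\pm\ep^{k-j}$ in row $\pm j$. For every $j>k$ divide row $\pm j$ of the determinant by $\pm\ep^{k-j}$. These rows then tend to rows of the identity matrix. So the rescaled determinant tends to $\det(t+F^{(k)}+D)$, where $D$ is the numerical matrix $E_{kk}-E_{-k,-k}$.

As $t$ is arbitrary, $A'$ contains the coefficients of the characteristic polynomial of $F^{(k)}+D$. By Newton's identities it contains $\tr(F^{(k)}+D)^4$. The cubic component of this trace is $4\tr\big(D(F^{(k)})^3\big)=8p_{k,3}$.
\end{proof}

Let $\sigma:S(\g)\to U(\g)$ be the symmetrization map. It is a linear isomorphism commuting with $\omega$ and with the adjoint action.

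\begin{lemma}\label{l:parity}
Let $a\in U_3$ commute with $\h$ and satisfy $\omega(a)=-a$. If $p$ is the image of $a$ in $U_3/U_2=S^3(\g)$, then $a\in\sigma(p)+\h$.
\end{lemma}

\begin{proof}
The polynomial $\sigma^{-1}(a)-p$ is $\h$-invariant, $\omega$-odd and of degree at most $2$. The $\h$-invariant polynomials of degree at most $2$ are spanned by $1$, $h_i$, $h_ih_j$ and $F_{ij}F_{ji}$. All of these except the $h_i$ are $\omega$-even.
\end{proof}

\begin{prop}\label{p:cubic}
For each $k$ there are elements $P_k(\ep)\in\A_{\mu(\ep)}\cap U_3$ that tend to $P_{k,3}$ as $\ep\to0$.
\end{prop}

\begin{proof}
By the second identity in \eqref{eq:sym}, $\omega$ interchanges the entries $(k,k)$ and $(-k,-k)$ of $(\F^{(k)})^3$. So $P_{k,3}$ and $p_{k,3}$ are $\omega$-odd, and Lemma~\ref{l:parity} gives $P_{k,3}=\sigma(p_{k,3})+h$ for some $h\in\h$.

Take $q(\ep)$ from Lemma~\ref{l:det} and lift it to $a(\ep)\in\A_{\mu(\ep)}\cap U_3$. By \eqref{eq:stable}, the odd part $\frac12(1-\omega)a(\ep)$ also lies in $\A_{\mu(\ep)}$. This algebra is commutative and contains $\h$, so by Lemma~\ref{l:parity} it contains
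$$P_k(\ep):=\sigma\big(\tfrac12(1-\omega)q(\ep)\big)+h .$$
These elements tend to $\sigma(p_{k,3})+h=P_{k,3}$.
\end{proof}

\subsection{End of the proof.}

Let $\mathcal C$ be the centralizer of $\h$ and $P_{1,3},\ldots,P_{n,3}$ in $U(\g)$. The commutative algebra $\A^\mp$ contains these elements, so $\A^\mp\subset\mathcal C$. Passing to symbols and using Proposition~\ref{p:Z}, we get
$$A\subset\gr\A^\mp\subset\gr\mathcal C\subset Z=A .$$
Hence $\A^\mp=\mathcal C$ and $\gr\A^\mp=A$. By Lemma~\ref{l:slice} and Fact~\ref{f:MF}, the algebras $A$ and $A_\mu$ have free generators of the same degrees. Therefore
\begin{equation}\label{eq:dim}
\dim(\A^\mp\cap U_d)=\dim(\A_{\mu(\ep)}\cap U_d)\qquad\text{for all }d.
\end{equation}

Let $L$ be any accumulation point of $\A_{\mu(\ep)}\cap U_d$ in the Grassmannian as $\ep\to0$. Every element of $\A_{\mu(\ep)}$ commutes with $\h$ and with the $P_k(\ep)$. By Proposition~\ref{p:cubic} and continuity, every element of $L$ commutes with $\h$ and with the $P_{k,3}$. So $L\subset\mathcal C\cap U_d=\A^\mp\cap U_d$, and \eqref{eq:dim} makes this inclusion an equality. The Grassmannian is compact, so the limit exists and equals $\A^\mp\cap U_d$ for every $d$. Theorem~A is proved. \hfill$\Box$

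\begin{rem}
The proof also shows that $\A^\mp$ is a maximal commutative subalgebra, freely generated by the $P_{k,r}$ with $r\le2k$.
\end{rem}

\begin{rem}\label{r:quadratic}
Quadratic elements would not suffice. For $\g=\mathfrak{sp}_4$ the product $F_{2,-2}F_{-2,2}$ commutes with $\h$ and with $\g_1$, and hence with all of $\A^-\cap U_2$. Its symbol is not a linear combination of the $h_ih_j$, $p_{1,2}$ and $p_{2,2}$, so it does not lie in $\A^-$.
\end{rem}

\section{Proof of Theorem B.}\label{s:proofB}

\subsection{Asymptotics of the Bethe subalgebra.}

Number the chains in \eqref{eq:V} by $c=1,2,\ldots$ For $z\in\C$, replace each factor $L(\alpha_{kj},\beta_{kj})$ in the $c$-th summand by $L(\alpha_{kj}+cjz,\beta_{kj}+cjz)$. The underlying vector space stays the same, and $E^{(j)}$ in \eqref{eq:action} is replaced by $E^{(j)}+cjz$. Fix a transcendental number $v$ and set $u=zv$.

\begin{lemma}\label{l:asympt}
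Put $f=\prod_{j=1}^k(1-c^2j^2/v^2)$ and $\eta_j=E^{(j)}_{11}-E^{(j)}_{-1,-1}$. On a deformed module \eqref{eq:L} belonging to the $c$-th chain we have, as $z\to\infty$,
$$\sdet S(zv)\to f^2,\qquad z\big(s_{11}(zv)-s_{-1,-1}(zv)\big)\to f\cdot\Big(\frac{2\delta-1}{v}+\sum_{j=1}^k\frac{2v\,\eta_j}{v^2-c^2j^2}\Big).$$
\end{lemma}

\begin{proof}
By \eqref{eq:action},
$$T(\pm zv)=\prod_j\Big(1\pm\frac{cj}v\Big)\cdot\Big(1+\frac1z\sum_j\frac{E^{(j)}}{cj\pm v}+O(z^{-2})\Big).$$
Moreover $K(zv)=1+O(z^{-1})$ and $z\big(K_{11}(zv)-K_{-1,-1}(zv)\big)\to(2\delta-1)/v$. The transposition $t$ interchanges the two diagonal entries, so multiplying the three factors of $S(zv)$ gives the second limit. Both $S(zv)$ and $S(zv-1)$ tend to the scalar $f$, so \eqref{eq:sdet} gives the first.
\end{proof}

\subsection{Choice of the path.}

For $k=1,\ldots,n$, Lemma~\ref{l:asympt} provides $2n$ operators on \eqref{eq:V} that depend rationally on $z$. Wherever they are defined they lie in the image of $(\B^\mp)^{\otimes n}$, because the values of a rational function of $u$ lie in the span of its Taylor coefficients at infinity.

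Their limits are diagonal in the weight basis, and they separate its vectors. Indeed, since $v$ is transcendental, $f^2$ determines $c$, and the numbers $1/v$ and $2v/(v^2-c^2j^2)$ are linearly independent over $\mathbb Q$. So the second limit determines $\delta$ and the eigenvalues of all the $\eta_j$. If $M_k$ has two summands, then by Fact~\ref{f:M} they differ either in $\delta$ or in the parity of the eigenvalues of $\eta_1$.

Consequently some linear combination $X(z)$ of these operators, with constant coefficients, has a diagonal limit $X(\infty)$ with distinct eigenvalues. The discriminant of the characteristic polynomial of $X(z)$ is then a nonzero rational function of $z$. So outside a finite subset of $\C$ the operator $X(z)$ is defined and has distinct eigenvalues. Its eigenlines are those of the commutative algebra $(\B^\mp)^{\otimes n}$, and they tend to the eigenlines of $X(\infty)$ as $z\to\infty$.

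Choose a path $z(t)$ from $0$ to $\infty$ that avoids this finite set for $t>0$. Then $\alpha_{kj}(t)=\alpha_{kj}+cj\,z(t)$ is the required path. \hfill$\Box$

\begin{rem}
In \cite{RZ} Theorem~B is applied to label the eigenlines of $\A^\mp$ in $V_\lambda$ by Gelfand-Tsetlin patterns. That application also needs simplicity of the spectrum at $t=0$, which comes from Theorem~A and \cite{HKRW}. It is not part of either theorem, and we do not reprove it.
\end{rem}

\end{document}
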